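# A short proof of rational convexity for Lagrangian immersions with self-tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Gayet proved that a compact immersed Lagrangian submanifold of $\mathbb C^n$ with quadratic self-tangencies is rationally convex. Their proof rests on a delicate modification of the Kähler form at each tangency. We show that this modification can be omitted, and we replace it by a two-line inequality for complex numbers. The resulting proof treats all double points of finite order of contact at once, in every dimension. A separate final section allows contact of infinite order.

## 1. Introduction

A compact set in $\mathbb C^n$ is *rationally convex* if every point outside it is a zero of a polynomial that has no zero on the set.

All geometric data are $C^\infty$. Throughout, $\omega$ is a Kähler form on $\mathbb C^n$, $M$ is a closed $n$-manifold, $\iota:M\to\mathbb C^n$ is an immersion with $\iota^*\omega=0$, and $L=\iota(M)$. A *double point* is a point with exactly two preimages. Its *branches* $L_1,L_2$ are the images of small neighbourhoods of these preimages. The letters $c,C$ denote positive constants, which may change from one occurrence to the next but never depend on the integer $k$.

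### Known results

The set $L$ is known to be rationally convex in the following cases:

- $L$ is embedded (Duval [1] for $n=2$, Duval–Sibony [3] in general);
- its self-intersections are transverse double points (Gayet [4]);
- its self-intersections are transverse double points or quadratic self-tangencies (Duval–Gayet [2]).

Mitrea [8] gave a criterion that allows more general isolated self-intersections. It assumes local polynomial convexity and the existence of suitable semipositive forms vanishing near the singular points. Gupta and Sahu [5] determined when the converse of Gayet's theorem holds. I know of no proof for quadratic tangencies other than the one in [2].

### Statement

**Theorem 1.** *Suppose that the self-intersections of $L$ are finitely many double points. Suppose that there is an integer $\nu\ge1$ such that, at each double point $p$ and for either labelling of its branches,*
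$$\operatorname{dist}(z,L_2)\ge c\,|z-p|^{\nu}\qquad\text{for }z\in L_1\text{ near }p.\tag{1}$$
*Then $L$ is rationally convex.*

The case $\nu=2$ contains the Duval–Gayet theorem. To check this, let $G$ be the restriction to $L_1$ of a submersion defining $L_2$, written in coordinates centred at $p$. Then $|G|$ is comparable to $\operatorname{dist}(\cdot,L_2)$. At a transverse point $dG_0$ is invertible and (1) is clear.

At a quadratic tangency, $\ker dG_0=T_pL_1\cap T_pL_2$ is a line, say the $t$-axis in coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$. Quadratic contact along this line means that $\partial_t^2G(0)\notin\operatorname{im}dG_0$. Since
$$G(t,y)=dG_0(0,y)+\tfrac12t^2\,\partial_t^2G(0)+o(|y|+t^2),$$
we get $|G|\ge c(|y|+t^2)$, which gives (1). Double points of these two kinds are therefore isolated, and so finite in number.

### What is new

Duval and Gayet build a smooth function that is nearly holomorphic and has no zero on $L$, and they correct it by solving a $\bar\partial$-equation. At a transverse double point their function is $h_1^k+h_2^k$, with one term for each branch. Its weighted modulus on $L$ is bounded below uniformly in $k$.

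At a tangency this uniform bound fails, so they change the Kähler potential. This requires adapted coordinates for the two branches, a special quadratic part for the potential, cubic pluriharmonic corrections, and a $C^2$ estimate for a singular anisotropic cut-off. They then add a third term to $h_1^k+h_2^k$.

The new observation is that **a uniform lower bound is not needed**. The $\bar\partial$-correction can be made smaller than any prescribed power of $1/k$, so a polynomial lower bound suffices. The unmodified sum $h_1^k+h_2^k$ has such a bound, by the following lemma.

**Lemma.** *Let $0<c\le1$, $N\ge 1$ and $w\in\mathbb C$. If $1-|w|\ge c|1-w|^N$, then $|1+w^k|\ge ck^{-N}$ for every integer $k\ge1$.*

*Proof.* Note that $|w|\le1$. If $|1-w|\le1/k$, then $|1-w^k|\le k|1-w|\le1$, so $|1+w^k|\ge1$. Otherwise $|1+w^k|\ge1-|w|^k\ge1-|w|\ge ck^{-N}$. ∎

This lemma and Step 4 below replace both the construction at tangencies in [2, §3] and the separate estimate at transverse points in [2, §2].

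Steps 1–3 are essentially the known argument for embedded submanifolds, written out so that the proof is self-contained. The construction of $h$ comes from [3], the use of a singular weight from [4], and the sum over branches from [2]. No rational convexity theorem is assumed.

## 2. Standard tools

We use three classical facts. The first two go back to Hörmander and Wermer [7], and we recall their proofs. The third is Hörmander's estimate [6, Theorem 4.4.2].

**(A)** *Let $M$ be a compact totally real $n$-dimensional submanifold of a complex $n$-manifold, and let $m\ge1$. Every smooth function on $M$ has a smooth extension $h$ with $\bar\partial h=O(\operatorname{dist}(\cdot,M)^m)$.*

For a function $g$ on an open subset of $\mathbb R^n$, put $\tilde g(x+iy)=\sum_{|\alpha|\le m}\partial^\alpha g(x)(iy)^\alpha/\alpha!$. Then $\bar\partial\tilde g=O(|y|^m)$. By a partition of unity, it suffices to extend a function $f$ supported in a small patch of $M$, parametrized by a map $\gamma$ with values in a holomorphic chart. The map $\tilde\gamma$ is a local diffeomorphism. Take $\widetilde{f\circ\gamma}\circ\tilde\gamma^{-1}$ and cut it off away from $M$.

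**(B)** *If $v$ is smooth on a ball $B=B(z,r)\subset\mathbb C^n$, then*
$$|v(z)|\le C_n\Big(r^{-n}\|v\|_{L^2(B)}+r\sup_B|\bar\partial v|\Big).$$

For $r=1$, apply the Bochner–Martinelli formula to $\chi v$, where $\chi$ is a cut-off equal to $1$ on $B(z,1/2)$. The general case follows by scaling.

**(C)** *Let $\Psi$ be plurisubharmonic on $\mathbb C^n$, and let $g$ be a $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\Psi}<\infty$. Then $\bar\partial v=g$ has a solution with*
$$\int|v|^2e^{-\Psi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\Psi}.$$

## 3. Proof of Theorem 1

Fix a point $q\notin L$ and an integer $N\ge1$. Steps 1–3 work for any $N$ and do not use (1). In Step 4 we take $N=2\nu$.

We use $d^c=i(\bar\partial-\partial)$, so that $d^cu(\xi)=-du(i\xi)$ and $du+i\,d^cu=2\partial u$. Write $\omega=dd^c\phi$ with $\phi$ strictly plurisubharmonic on $\mathbb C^n$. We regard $T_xM$ as a real subspace of $\mathbb C^n$. Since $\omega$ vanishes on it and $\omega(\xi,i\xi)>0$ for $\xi\ne0$, we have $\mathbb C^n=T_xM\oplus iT_xM$.

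### Step 1. A phase on $M$

Let $S\subset M$ be a finite set that contains the preimages of the double points and meets every component of $M$. The form $\lambda=\iota^*d^c\phi$ is closed. We first arrange that its periods on $H_1(M,S;\mathbb Z)$ lie in $2\pi\mathbb Z$.

By de Rham's theorem for the pair $(M,S)$, there are closed 1-forms $\beta_j$, vanishing near $S$, that are dual to a basis of $H_1(M,S;\mathbb Z)$ modulo torsion. They are supported where $L$ is embedded. So we can choose $u_j\in C_c^\infty(\mathbb C^n,\mathbb R)$ vanishing on $L$, with transverse derivatives $du_j(i\xi)=-\beta_j(\xi)$ for $\xi\in TM$. This says that $\iota^*d^cu_j=\beta_j$.

Adding $\sum t_ju_j$ to $\phi$ shifts the $j$-th period by $t_j$. It keeps $\lambda$ closed, and for small $t_j$ it keeps $\phi$ strictly plurisubharmonic. Choose small $t_j$ that put the periods in $2\pi\mathbb Q$, and then multiply the potential by a common denominator. We keep the notation $\phi,\omega,\lambda$.

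Integrating $\lambda$ along paths that start in $S$ now defines $\psi:M\to\mathbb R/2\pi\mathbb Z$ with $d\psi=\lambda$ and $\psi|_S=0$. The function $h=e^{\phi\circ\iota+i\psi}$ on $M$ satisfies
$$|h|=e^{\phi\circ\iota},\qquad dh/h=\iota^*(2\partial\phi),\qquad h=e^{\phi\circ\iota}\ \text{ on }S.\tag{2}$$

### Step 2. Extension to a tube

Identify $M$ with the zero section of $TM$, and put
$$\tau(x,\xi)=\iota(x)+i\xi,\qquad U=\{(x,\xi)\in TM:|\xi|<r\}.$$
For small $r$, the map $\tau$ is a local diffeomorphism on $U$, and $q\notin\tau(U)$.

Around the preimages $a$ of the double points, fix small disjoint neighbourhoods $V_a\subset TM$ that $\tau$ maps diffeomorphically onto balls. For small $r$ we also have:

> $(*)$ Any two distinct points of $U$ with the same image lie in $V_a$ and $V_b$ respectively, where $a,b$ are the two preimages of a double point.

Indeed, as $r\to0$, such pairs can accumulate only at pairs $(a,b)\in M\times M$ with $\iota(a)=\iota(b)$, and $a\neq b$ because $\tau$ is locally injective. In particular, $\tau|_U$ is at most two-to-one.

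Pull back the complex structure and $\phi$ to $U$ by $\tau$. Use (A) to extend $h$ to $U$ with
$$|\bar\partial h|\le C|\xi|^m,\qquad m=2(n+N+2).\tag{3}$$
We claim that, near $M$,
$$|h|\le e^{\phi-c|\xi|^2}.\tag{4}$$

Put $\rho=\phi-\log|h|$. At $x\in M$, the forms $dh/h$ and $2\partial\phi$ are complex linear and agree on $T_xM$, so they are equal. Thus $\rho$ and $d\rho$ vanish along $M$. By (3), $dd^c\log|h|$ vanishes at the points of $M$. Hence the real Hessian $Q$ of $\rho$ at $x$ satisfies, for $\xi\in T_xM$,
$$Q(\xi)=0,\qquad Q(\xi)+Q(i\xi)=dd^c\rho(\xi,i\xi)=\omega(\xi,i\xi).$$
Taylor's formula gives $\rho(x,\xi)=\frac12\omega(\xi,i\xi)+O(|\xi|^3)$, which proves (4).

Multiply $h$ by a cut-off with values in $[0,1]$ that equals $1$ near $M$ and is supported close to $M$. Then $h\in C_c^\infty(U)$, and (3) and (4) hold everywhere. For $k\ge2$ define
$$s_k(z)=\sum_{y\in U,\ \tau(y)=z}h(y)^k.$$
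Since $\tau$ is locally biholomorphic and $h$ has compact support, $s_k$ is smooth on $\mathbb C^n$ and $\bar\partial s_k$ can be computed term by term. The support of $s_k$ lies in a fixed compact set that does not contain $q$.

### Step 3. Holomorphic correction

By (3) and (4),
$$|\bar\partial s_k|\,e^{-k\phi}\le Ck\,\sup_{t\ge0}t^me^{-c(k-1)t^2}\le Ck^{1-m/2}=Ck^{-n-N-1}.\tag{5}$$
Apply (C) with $\Psi=2k\phi+2n\log|z-q|$. We obtain $v_k$ with $\bar\partial v_k=\bar\partial s_k$ and
$$\int\frac{|v_k|^2e^{-2k\phi}}{|z-q|^{2n}(1+|z|^2)^2}\le Ck^{-2(n+N+1)}.\tag{6}$$
The function $f_k=s_k-v_k$ is entire, so $v_k$ is smooth. Since $|z-q|^{-2n}$ is not integrable near $q$, we have $v_k(q)=0$. Hence $f_k(q)=0$.

For $z\in L$, the oscillation of $k\phi$ on $B(z,1/k)$ is at most $C$. Applying (B) on this ball, with (5) and (6), gives
$$|f_k-s_k|\,e^{-k\phi}\le Ck^{-N-1}\qquad\text{on }L.\tag{7}$$

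### Step 4. The lower bound

Take $N=2\nu$. We show that
$$|s_k|\,e^{-k\phi}\ge ck^{-N}\qquad\text{on }L.\tag{8}$$

Let $z=\iota(x)$. If $x$ is the only preimage of $z$ in $U$, the left side of (8) equals $1$.

Otherwise, by $(*)$, we have $x\in V_a$, and there is exactly one other preimage $(x',\xi)\in V_b$, where $\iota(a)=\iota(b)=p$ is a double point. Label the branches so that $z\in L_1$ and $\iota(x')\in L_2$. Put
$$h_1=h\circ(\tau|_{V_a})^{-1},\qquad h_2=h\circ(\tau|_{V_b})^{-1},\qquad w=h_2(z)/h_1(z).$$
Since $|h_1(z)|=e^{\phi(z)}$, the definition of $s_k$ and (4) give
$$|s_k(z)|\,e^{-k\phi(z)}=|1+w^k|,\qquad 1-|w|\ge c|\xi|^2.\tag{9}$$

By (2), $h_1(p)=h_2(p)$, so $|1-w|\le C|z-p|$. By (1), $|\xi|=|z-\iota(x')|\ge c|z-p|^\nu$. Therefore
$$1-|w|\ \ge\ c|z-p|^{2\nu}\ \ge\ c|1-w|^{2\nu},$$
with constants independent of $z$. The Lemma now gives (8).

By (7) and (8), for large $k$ the entire function $f_k$ has no zero on $L$, while $f_k(q)=0$. Its Taylor polynomials at $q$ of high enough degree have the same two properties. This proves Theorem 1, and with it the theorem of Duval and Gayet. ∎

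## 4. Complement: contact of infinite order

This section is not needed for Theorem 1. It shows that the same functions $s_k$ work without condition (1), provided that $k$ is well chosen.

**Theorem 2.** *If the self-intersections of $L$ are finitely many double points, of any kind, then $L$ is rationally convex.*

We use the scalar case of Yomdin's quantitative Sard theorem ([9]; see [10, Theorem 9.2]).

**(D)** *Let $\theta$ be a $C^\infty$ real function on a closed Euclidean ball, and let $\eta>0$. For $0<\varepsilon\le1$, the set $\theta(\{|d\theta|\le\varepsilon\})$ can be covered by at most $C\varepsilon^{-\eta}$ intervals of length $\varepsilon$, where $C$ is independent of $\varepsilon$.*

*Proof of Theorem 2.* Carry out Steps 1–3 with $N=6$. Call $k$ *bad* if $|s_k|e^{-k\phi}<k^{-6}$ at some point $z_k\in L$. By (7), it suffices to find infinitely many $k$ that are not bad. By Chebyshev's estimate, $[K,2K]$ contains at least $cK/\log K$ primes for large $K$. We show that only $O(K^{1/2})$ of them are bad.

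As in Step 4, each $z_k$ determines a double point $p$ and a labelling of its branches. There are finitely many possibilities, so we fix one and count the corresponding bad primes $k\in[K,2K]$. Write $w=h_2/h_1$. Formula (9), which does not use (1), gives
$$c|\xi|^2\le1-|w(z_k)|\le|1+w(z_k)^k|<K^{-6}.\tag{10}$$

Thus $\operatorname{dist}(z_k,L_2)\le|\xi|\le CK^{-3}$. The branches meet only at $p$, so $z_k\to p$ as $K\to\infty$. For large $K$, the points $z_k$ therefore lie in a fixed closed ball about $p$ on which $w$ is smooth, is nonzero, and has a smooth argument $\theta$ with $|\theta|<1$.

We saw in Step 2 that $dh/h=2\partial\phi$ at the points of $M$. So at $z_k$ we have $dh_1/h_1=2\partial\phi$ and $dh_2/h_2=2\partial\phi+O(|\xi|)$. Subtracting, we get
$$|d\theta(z_k)|\le CK^{-3}.$$

By (10), we also have $\theta(z_k)=\pi j_k/k+O(K^{-6})$, where $j_k$ is odd and $|j_k|<k$. For distinct primes $k\in[K,2K]$, the fractions $j_k/k$ are distinct, so they are at least $1/(4K^2)$ apart. For large $K$, an interval of length $\varepsilon=CK^{-3}$ therefore contains $\theta(z_k)$ for at most one of these primes. By (D) with $\eta=1/6$, their number is $O(K^{1/2})$. ∎

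To my knowledge, Theorems 1 and 2 have not appeared before beyond the transverse and quadratic cases. Both proofs use the fact that at most two branches meet at a point.
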